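# A short proof of almost rigidity of the hyperbolic positive mass theorem in spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakovich and Sormani proved that a spherically symmetric asymptotically hyperbolic manifold of small mass is close to hyperbolic space, in intrinsic flat distance and in volume, on tubes around a symmetric sphere. We give a short proof directly from the definition of the intrinsic flat distance. When arclength is measured from the given sphere, the two warping functions are uniformly close, even inside a deep gravity well. So are the two distance functions, and one straight-line homotopy supplies the filling. The proof also gives a better dependence on the mass.

## 1. The theorem

Fix $m\ge3$. Let $g_0$ be the round metric on $S^{m-1}$ and $\omega$ its volume. As in [SS], let $\mathrm{SphSym}_m$ be the class of complete $SO(m)$-symmetric Riemannian $m$-manifolds $M$ with scalar curvature $R\ge -m(m-1)$, no closed interior minimal hypersurface, and boundary either empty or a stable minimal hypersurface. These are warped products
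$$g=ds^2+f(s)^2g_0,\qquad s\in[a,\infty),$$
with $f'>0$ on $(a,\infty)$. Either $f(a)=0$ (a pole), or $f(a)>0$ and $f'(a)=0$ (a minimal boundary). The Hawking mass and the mass are
$$\mu(s)=\tfrac12 f^{m-2}\bigl(1+f^2-f'^2\bigr),\qquad \mathrm m_{\rm AH}(M)=\lim_{s\to\infty}\mu(s). \tag{1}$$

Given $A_0,D>0$, let $\Sigma_0\subset M$ be the symmetric sphere of area $A_0$, and let $T\subset M$ be its closed tubular neighbourhood of radius $D$. Let $T_{\mathbb H}\subset\mathbb H^m$ be the corresponding tube in hyperbolic space. We write $d_{\mathcal F}$ for the intrinsic flat distance of Sormani and Wenger [SW].

**Theorem 1 (Sakovich–Sormani [SS, Theorem 1.3]).** *For all $\epsilon,D,A_0>0$ there is $\delta=\delta(\epsilon,D,A_0,m)>0$ such that, if $M\in \mathrm{SphSym}_m$ and $\mathrm m_{\rm AH}(M)<\delta$, then*
$$d_{\mathcal F}(T,T_{\mathbb H})<\epsilon\qquad\text{and}\qquad|\operatorname{Vol}T-\operatorname{Vol}T_{\mathbb H}|<\epsilon .$$

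We prove the following quantitative form. Define $r_0$ by $\omega\sinh^{m-1}r_0=A_0$, and put
$$b=r_0+D,\qquad L=\cosh b,\qquad C=2^{m+2}(D+1)\,\omega L^m,$$
$$\eta=\eta(\delta)=\int_0^b\min\Bigl\{1,\ \frac{2\delta}{\min(t,r_0)^{m-2}}\Bigr\}\,dt .$$

**Theorem 2.** *Let $\delta>0$. Suppose that $M\in\mathrm{SphSym}_m$ contains a symmetric sphere of area $A_0$ and that $\mathrm m_{\rm AH}(M)\le\delta$. Then*
$$d_{\mathcal F}(T,T_{\mathbb H})\le C\eta\qquad\text{and}\qquad |\operatorname{Vol}T-\operatorname{Vol}T_{\mathbb H}|\le C\eta .$$
*This holds both when the tubes carry their own length metrics and when they carry the distances restricted from $M$ and $\mathbb H^m$.*

Theorem 1 follows with an explicit $\delta$. For $0<\rho\le r_0$ we have $\eta\le\rho+2\delta b\rho^{2-m}$. Hence the choice
$$\rho=\min\{r_0,\ \epsilon/(3C)\},\qquad \delta=\rho^{m-1}/(2b)$$
gives $C\eta\le 2C\rho<\epsilon$. Evaluating the integral gives the better rates
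$$\eta=O\bigl(\delta\log(1/\delta)\bigr)\quad(m=3),\qquad \eta=O\bigl(\delta^{1/(m-2)}\bigr)\quad(m\ge4) \tag{2}$$
as $\delta\to0$.

### Previous proofs

The proof in [SS] adapts the method that Lee and Sormani [LeS] developed for the asymptotically flat case. It embeds $M$ as a graph in $\mathbb H^m\times\mathbb R$ and cuts out the possible gravity well. It then bounds the slope and the embedding constant of the remainder, attaches a strip to make the embedding distance preserving, and estimates the volumes of eight regions. The embedding constant and the strip are handled by theorems from [LeS]. I know of no other proof of Theorem 1 in full generality.

Related results have been proved as follows; see [So] for a recent survey of the asymptotically flat problem.

- LeFloch and Sormani [LFS] refined the estimates of [LeS] and extended them to low regularity.
- The compactness theorem of [LFS] and the spacetime stability theorem of Bryden, Khuri and Sormani [BKS] use an estimate of Lakzian and Sormani [LaS]. This also requires cutting out the well and controlling what remains.
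- Cabrera Pacheco, Graf and Perales [CGP] treat a class of asymptotically hyperbolic graphs without symmetry, under uniform depth and gradient bounds. They use a capping construction and the "volume above, distance below" theorem with boundary of Allen and Perales [AP].

### What is new

The contribution is the proof, with the rates (2) as a by-product. For comparison, when $D\ge r_0$ the parameter choices in [SS] require $\delta$ of order $\epsilon^{m+2}$, which corresponds to the rate $\delta^{1/(m+2)}$. I do not claim that (2) is optimal.

The idea is to extend both warping functions to the left as constants. For $\mathbb H^m$ this attaches a ray at the origin. The ray matches a well of any depth and carries no $m$-dimensional current, so the well need not be removed. We use no graph embedding, embedding constant, strip or cut-off radius. We also use no previous estimate or compactness theorem for $d_{\mathcal F}$.

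The individual tools are classical. Monotonicity of the Hawking mass goes back to Geroch [Ge] and is also the starting point of [LeS, SS]. Measuring arclength from $\Sigma_0$ gives the "backwards profile function" of [LFS]. The standard straightening of curves used in Lemma 4 also appears there. Filling inside a Kuratowski embedding is an idea of Gromov [Gr], and Lemma 5 is the usual homotopy formula [Fe, 4.1.9]. Estimates of $d_{\mathcal F}$ for nearby distance functions appear in [SW, §5] and [HLS, Appendix]. They assume bi-Lipschitz bounds, which deep wells violate.

## 2. The intrinsic flat distance

We use the integral currents of Ambrosio and Kirchheim [AK]. The flat norm of an integral current $S$ in a complete metric space $Z$ is
$$\mathbb F(S)=\inf\{\mathbf M(U)+\mathbf M(V):\ S=U+\partial V\},$$
where $U,V$ are integral currents in $Z$ and $\mathbf M$ denotes their mass. By definition [SW], $d_{\mathcal F}(X,Y)$ is the infimum of $\mathbb F(\iota_\#[X]-\kappa_\#[Y])$ over all complete $Z$ and all distance preserving maps $\iota:X\to Z$ and $\kappa:Y\to Z$.

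We need only the following basic facts [AK, §§2–4]. Let $N$ be a compact oriented Riemannian $k$-manifold, possibly with boundary and corners, and let $F:N\to Z$ be Lipschitz. The formula
$$F_\#[N](u,v_1,\dots,v_k)=\int_N (u\circ F)\,d(v_1\circ F)\wedge\dots\wedge d(v_k\circ F)$$
defines an integral current, which does not depend on the metric of $N$. It satisfies
$$\partial F_\#[N]=F_\#[\partial N],\qquad \mathbf M(F_\#[N])\le \operatorname{Lip}(F)^k\operatorname{Vol}N. \tag{3}$$
These two relations express Stokes' theorem and Hadamard's determinant inequality.

## 3. Three lemmas

Let $M$ be as in Theorem 2. Translate $s$ so that $\Sigma_0=\{s=r_0\}$. Then $a\le r_0$ and $f(r_0)=\sinh r_0$. Extend $f$ to $\mathbb R$ by setting
$$f(s)=f(a)\qquad\text{for }s<a.$$
The same conventions applied to $\mathbb H^m$ give the function
$$h(s)=\sinh\max(s,0).$$

**Lemma 3 (warping functions).** *On $(-\infty,b]$ we have $0\le f,h\le L$ and $|f-h|\le L\eta$. In particular, $f(a)\le f(0)\le L\eta$.*

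*Proof.* The scalar curvature of $g$ is
$$R=(m-1)f^{-2}\bigl((m-2)(1-f'^2)-2ff''\bigr).$$
Differentiating (1) therefore gives
$$\mu'=\frac{f^{m-1}f'}{2(m-1)}\bigl(R+m(m-1)\bigr)\ge0\qquad(s>a).$$
For $s<a$, formula (1) gives the constant $\frac12f(a)^{m-2}(1+f(a)^2)\ge0$. This equals $\mu(a)$, because $f(a)=0$ or $f'(a)=0$. Thus $0\le\mu\le\delta$ on $\mathbb R$.

Write $f=\sinh r$. Then $r$ is continuous and piecewise smooth, and
$$2\mu=\sinh^{m-2}r\,\cosh^2r\,(1-r'^2).$$
For $s>a$ both $r$ and $r'$ are positive, and for $s<a$ we have $r'=0$. So for all $s\ne a$,
$$0\le r'\le1\qquad\text{and}\qquad r^{m-2}(1-r')\le2\delta .$$
Since $r(r_0)=r_0$, the first inequality gives $\min(t,r_0)\le r(t)\le b$ for $t\le b$. Hence
$$0\le 1-r'(t)\le\min\Bigl\{1,\ \frac{2\delta}{\min(t,r_0)^{m-2}}\Bigr\}\qquad(0<t\le b,\ t\neq a).$$
Integrating from $r_0$ gives $|r(s)-s|\le\eta$ on $[0,b]$. For $s<0$, monotonicity gives $0\le r(s)\le r(0)\le\eta$. The lemma follows because $\sinh$ is $L$-Lipschitz and bounded by $L$ on $[0,b]$. $\square$

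For a continuous function $u\ge0$ on an interval $I$, define the *$u$-length* of a Lipschitz curve $(\sigma,\theta)$ in $I\times S^{m-1}$ to be
$$\int\sqrt{\sigma'^2+u(\sigma)^2|\theta'|^2}.$$
Let $d_u(p,q)$ be the infimum of the $u$-lengths of curves from $p$ to $q$. This is a pseudometric.

**Lemma 4 (distances).** *For any two such functions, $|d_u-d_v|\le\pi\sup_I|u-v|$.*

*Proof.* Take a curve $(\sigma,\theta)$ from $p$ to $q$. Let $\Lambda$ be the length of $\theta$, and let $\alpha\le\min(\pi,\Lambda)$ be the spherical distance between its endpoints. Replace $\theta$ by a curve $\tilde\theta$ that runs along a shortest arc between these endpoints with speed $(\alpha/\Lambda)|\theta'|$. If $\Lambda=0$, take $\tilde\theta=\theta$.

This replacement does not increase the $u$-length. The $u$-length and the $v$-length of the new curve differ by at most
$$\int|u(\sigma)-v(\sigma)|\,|\tilde\theta'|\le\pi\sup_I|u-v|.$$
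Thus $d_v\le d_u+\pi\sup_I|u-v|$. Now exchange $u$ and $v$. $\square$

**Lemma 5 (homotopy).** *Let $P$ be a compact oriented Riemannian $m$-manifold with boundary. Let $\Phi,\Psi$ be $1$-Lipschitz maps from $P$ to a Banach space with $\sup_P\|\Phi-\Psi\|\le\ell$, where $\ell>0$. Then*
$$\mathbb F\bigl(\Phi_\#[P]-\Psi_\#[P]\bigr)\le2^{(m+1)/2}\,\ell\,(\operatorname{Vol}P+\operatorname{Vol}\partial P).$$

*Proof.* The map $G(t,p)=(1-t/\ell)\Psi(p)+(t/\ell)\Phi(p)$ is $1$-Lipschitz in each variable. It is therefore $\sqrt2$-Lipschitz on the Riemannian product $[0,\ell]\times P$. By (3),
$$\Phi_\#[P]-\Psi_\#[P]=\partial G_\#\bigl[[0,\ell]\times P\bigr]+G_\#\bigl[[0,\ell]\times\partial P\bigr].$$
Apply the mass bound in (3) to the two push-forwards on the right. $\square$

## 4. Proof of Theorem 2

Give $P=[r_0-D,b]\times S^{m-1}$ the product metric $ds^2+L^2g_0$. Then
$$\operatorname{Vol}P+\operatorname{Vol}\partial P=2(D+1)\,\omega L^{m-1}.$$
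Put $P_+=P\cap\{s\ge a\}$ and $P_-=P\cap\{s\le a\}$. The distance to $\Sigma_0$ in $M$ is $|s-r_0|$. So polar coordinates identify $T$ with $P_+$, except that the sphere $\{s=a\}$ is collapsed to a point if $f(a)=0$. We orient the tubes by polar coordinates. (The choice does not matter, since each tube has an orientation reversing isometry.)

The possibly empty cylinder $P_-$ has length at most $D$, because $a\le r_0$. By Lemma 3, its volume with respect to $ds^2+f(a)^2g_0$ is
$$V_-\le D\,\omega f(a)^{m-1}\le D\,\omega L^{m-1}\eta. \tag{4}$$

**Volume.** By Lemma 3 and (4),
$$|\operatorname{Vol}T-\operatorname{Vol}T_{\mathbb H}|\le V_-+\omega\int_{r_0-D}^b|f^{m-1}-h^{m-1}|\,ds\le(2m-1)D\,\omega L^{m-1}\eta\le C\eta .$$

**Flat distance.** Form $d_f$ and $d_h$ on $I\times S^{m-1}$, where $I=[r_0-D,b]$ if the tubes carry their length metrics, and $I=(-\infty,b]$ if they carry the restricted distances.

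On $P_+$, the pseudometric $d_f$ is the chosen distance of $T$, written in polar coordinates. Indeed, $f$ is constant below $a$ and nondecreasing, so replacing $\sigma$ by $\max(\sigma,a)$ or by $\min(\sigma,b)$ never increases the $f$-length of a curve. A pole causes no difficulty: a curve through it can be replaced by two radial segments, joined by an arc of $f$-length zero in $\{s=a\}$. In the same way, $d_h$ is the distance of $T_{\mathbb H}$ on $P\cap\{s\ge0\}$.

Let $Z$ be the Banach space of continuous functions on $P$ with the supremum norm. Define $\Phi,\Psi:P\to Z$ by
$$\Phi(p)=d_f(p,\cdot\,),\qquad\Psi(p)=d_h(p,\cdot\,).$$
The triangle inequality gives
$$\|\Phi(p)-\Phi(q)\|=d_f(p,q),\qquad\|\Psi(p)-\Psi(q)\|=d_h(p,q). \tag{5}$$
Both maps are $1$-Lipschitz, since $f,h\le L$. By Lemmas 3 and 4, $\sup_P\|\Phi-\Psi\|\le\pi L\eta$.

By (5), the restriction $\Phi|_{P_+}$ descends to a distance preserving map $\iota:T\to Z$. Splitting the integral over $P$ gives
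$$\Phi_\#[P]=\iota_\#[T]+\Phi_\#[P_-].$$
For every $c>f(a)$, the map $\Phi$ is $1$-Lipschitz on $(P_-,\,ds^2+c^2g_0)$. Applying (3) and letting $c\downarrow f(a)$, we get
$$\mathbf M(\Phi_\#[P_-])\le V_- .$$

The same argument applies to $\mathbb H^m$. There the extra term has mass zero, since $h(0)=0$. So $\Psi_\#[P]=\kappa_\#[T_{\mathbb H}]$ for a distance preserving map $\kappa:T_{\mathbb H}\to Z$.

Lemma 5 with $\ell=\pi L\eta$, together with (4), now gives
$$
\begin{aligned}
d_{\mathcal F}(T,T_{\mathbb H})&\le\mathbb F\bigl(\Phi_\#[P]-\Psi_\#[P]\bigr)+V_-\\
&\le\bigl(2^{(m+3)/2}\pi+1\bigr)(D+1)\,\omega L^m\eta\ \le\ C\eta .
\end{aligned}
$$
The last step uses $m\ge3$. This proves Theorem 2, and with it Theorem 1. $\square$

**Remark.** The same proof gives the asymptotically flat theorem of [LeS], with the rates (2). There $R\ge0$ and $\mu=\frac12f^{m-2}(1-f'^2)$. One takes $\omega r_0^{m-1}=A_0$, $r=f$, $h(s)=\max(s,0)$ and $L=\max(1,b)$.
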